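\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\rightharpoonup}
\newtheorem{te}{Theorem}[section]
\newtheorem{lm}[te]{Lemma}
\newtheorem{re}[te]{Remark}

\begin{document}
\title{Lifting of Nichols Algebras of Type $B_2$\\ by Tensor Products of Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beattie, D\u{a}sc\u{a}lescu and Raianu found all liftings of a Nichols
algebra of Cartan type $B_2$ at a root of unity of odd order $n\neq 5$.
We give a short proof of their theorem. The relations come from one
coproduct, which needs only the ordinary $q$-binomial theorem. To show
that the relations do not collapse, we represent them on a tensor product
of the graded Hopf algebra with modules of rank one. This replaces the
arguments with PBW bases and commutation of $n$th powers. The same modules
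show that all the liftings are quasi-isomorphic.
\end{abstract}

\section{Introduction and preliminaries}

We work over an algebraically closed field $k$ of characteristic zero and
fix a finite abelian group $\Gamma$. Let $V$ be a Yetter-Drinfeld module
over $k\Gamma$ whose Nichols algebra ${\cal B}(V)$ is finite dimensional.
A lifting of $H={\cal B}(V)\#k\Gamma$ is a pointed Hopf algebra $A$ with
coradical $k\Gamma$ such that $gr(A)\simeq H$, where $gr$ refers to the
coradical filtration. Finding the liftings is the last step in the method
of Andruskiewitsch and Schneider \cite{as1} for classifying pointed Hopf
algebras. One has to find the deformed relations, and then show that the
algebras they define have the right dimension.

For type $B_2$ this was done in \cite[Theorems 2.6 and 2.7]{bdr}. There the
relations come from a generalized $q$-binomial theorem. The dimension comes
from a PBW basis of the algebra defined by the Serre relations, twelve
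commutation rules for $n$th powers of root vectors, and an argument with Ore
extensions. Later treatments are more general and use more theory: the
structure of quantum groups at roots of unity \cite{as3}, a PBW criterion
for Lyndon words \cite{hel}, cleft objects over distinguished pre-Nichols
algebras \cite{ag}, or quantum function algebras and the quantum Frobenius
map \cite{bgm2}. The coproducts of the powers of root vectors in type $B_2$
are also computed in \cite{hk}.

Our aim is a more elementary proof of the full result of \cite{bdr} in type
$B_2$, including $n=3$. In Section 2 we compute the coproduct of the $n$th
power of the highest root vector. Coassociativity then gives the coproduct
for the other non-simple root. These formulas also settle the dimension.
They show that tensor products of the obvious modules on which one generator
vanishes realize any prescribed scalar values of the four $n$th powers. For
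two such modules $M$ and $M'$, the deformed relations hold on
$M\ot H\ot M'$, and so they do not collapse. We never need to know how the
$n$th powers commute with the generators. In Section 3 we use $M$ and $M'$
again to recover the quasi-isomorphism theorem \cite[Theorem 3.7]{bdr}.

Several ideas are borrowed. The splitting of a middle term in Lemma
\ref{powers} appears in the appendix to \cite{bdr}, written with I.
Rutherford, where it serves to evaluate a coefficient; it is used as we use
it in \cite[Proposition 2.1]{bgm1}. The module $M\ot H\ot M'$ is modelled on
Masuoka's conjugation of Hopf ideals by a character \cite{mas}; see also
\cite{bgm2}. That central characters multiply under tensor products is
familiar from \cite{dkp}, and modules over quantum function algebras are
built from rank one modules in \cite{so}. We have not found such modules
used to prove that liftings exist.

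For $g\in\Gamma$ and $\chi\in\hat\Gamma$, write
\[
P_g^\chi=\{a\in A:\ \Delta(a)=a\ot1+g\ot a,\ \ hah^{-1}=\chi(h)a
\mbox{ for all }h\in\Gamma\}.
\]
Choose a basis $(x_i)$ of $V$ such that $x_i$ has degree $g_i\in\Gamma$ and
$\Gamma$ acts on $x_i$ by $\chi_i\in\hat\Gamma$. We use the following
standard facts.

\begin{te}\label{standard}
(i) If $ba=\xi ab$, with $\xi$ a primitive $n$th root of unity, then
$(a+b)^n=a^n+b^n$.

(ii) A lifting $A$ of $H$ is generated by $\Gamma$ and elements
$a_i\in P_{g_i}^{\chi_i}$. Moreover $P_g^\epsilon=k(g-1)$, and for
$\chi\neq\epsilon$ we have $P_g^\chi=0$ unless $(g,\chi)=(g_i,\chi_i)$ for
some $i$.

(iii) Let $A$ be a Hopf algebra generated by a Hopf subalgebra $k\Gamma$ and
elements $a_i\in P_{g_i}^{\chi_i}$ which are linearly independent modulo
$k\Gamma$. Then $A$ is pointed with coradical $k\Gamma$, and $H$ is a Hopf
subalgebra of $gr(A)$.
\end{te}

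Part (i) is the $q$-binomial theorem, and (ii) is
\cite[Lemmas 2.2 and 5.4]{as1}. For (iii), recall from \cite{as1} that
$gr(A)=R\#k\Gamma$, where the primitive elements of $R$ are exactly those of
degree 1. The classes of the $a_i$ span a copy of $V$ in degree 1, so the
subalgebra they generate is ${\cal B}(V)$ by the definition of a Nichols
algebra.

\section{Liftings of Nichols algebras of type $B_2$}

From now on $V$ has basis $x_1,x_2$, and the scalars $b_{ij}=\chi_j(g_i)$
satisfy
\[
b_{11}=q^2,\qquad b_{22}=q,\qquad b_{12}b_{21}=q^{-2},
\]
where $q$ is a root of unity of odd order $n>1$. Put $p=b_{12}^{-1}$ and
$G_i=g_i^n$. In the Hopf algebra $F=T(V)\#k\Gamma$ we have
$x_i\in P_{g_i}^{\chi_i}$, and the adjoint action is given by
$x_i\ad a=x_ia-g_iag_i^{-1}x_i$. The non-simple root vectors and the Serre
elements are
\begin{align*}
z&=x_2\ad x_1, & s_1&=x_1^2\ad x_2=q^2p^{-2}(zx_1-px_1z),\\
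u&=x_2\ad z,   & s_2&=x_2^3\ad x_1=x_2u-pux_2.
\end{align*}

It is well known that $s_1$ and $s_2$ are skew-primitive and that
\begin{equation}\label{deltau}
\begin{split}
\Delta(u)={}&u\ot1+g_1g_2^2\ot u+(q-q^{-1})\,x_2g_1g_2\ot z\\
&+(1-q^{-1})(1-q^{-2})\,x_2^2g_1\ot x_1.
\end{split}
\end{equation}
To check this, fix $i\neq j$ and put $y_t=x_i^t\ad x_j$ and
$E_{t,l}=x_i^{t-l}g_i^lg_j\ot y_l$. The map
$\xi\mapsto\Delta(x_i)\xi-b_{ii}^tb_{ij}\,\xi\Delta(x_i)$ sends
$\Delta(y_t)$ to $\Delta(y_{t+1})$, $y_t\ot1$ to $y_{t+1}\ot 1$, and
\[
E_{t,l}\ \longmapsto\ (1-q^{-2}b_{ii}^{t+l})E_{t+1,l}+b_{ii}^{t-l}E_{t+1,l+1}.
\]
Start from $\Delta(y_0)=y_0\ot1+E_{0,0}$ and take two steps for $i=1$, three
for $i=2$.

Let $U=F/(s_1,s_2)=\bigl(T(V)/(s_1,s_2)\bigr)\#k\Gamma$, a Hopf algebra
graded by $\deg x_i=1$. As in \cite{bdr}, our starting point is the known
presentation of the Nichols algebra (see \cite{as2,an,ri}):
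\begin{equation}\label{nichols}
H=U/(x_1^n,x_2^n,z^n,u^n),\qquad \dim H=n^4|\Gamma|.
\end{equation}
The following relations hold in $U$:
\begin{equation}\label{rel}
\begin{gathered}
zx_1=px_1z,\qquad x_2u=pux_2,\\
ux_1=p^2q^{-2}x_1u+p(1-q^{-1})z^2,\qquad uz=pzu.
\end{gathered}
\end{equation}
Indeed, $x_2$ acts by $\ad$ as a skew derivation with
$x_1\mapsto z\mapsto u\mapsto0$, and $g_2$ multiplies $x_1,z,u$ by
$pq^{-2},pq^{-1},p$. Acting with $x_2$ on the first relation gives the third,
and acting on the third gives the fourth. In particular $U$ is the Hopf
algebra of the same name in \cite{bdr}.

With $\theta=b_{12}^{n(n-1)/2}$, we normalize the four $n$th powers as
\[
X=(q+1)^nx_1^n,\qquad Y=\theta(q-1)^nx_2^n,\qquad Z=z^n,\qquad W=u^n.
\]
Note that $\theta=1$ if $\chi_2^n=\epsilon$, since $n$ is odd.

\begin{lm}\label{powers}
In $U$ we have
\begin{align*}
\Delta(X)&=X\ot1+G_1\ot X,\qquad \Delta(Y)=Y\ot1+G_2\ot Y,\\
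\Delta(Z)&=Z\ot1+G_1G_2\ot Z+YG_1\ot X,\\
\Delta(W)&=W\ot1+G_1G_2^2\ot W+2YG_1G_2\ot Z+Y^2G_1\ot X.
\end{align*}
\end{lm}

{\bf Proof.} The first line follows from Theorem \ref{standard}(i).

For $W$, put $e_j=x_2^jg_1g_2^{2-j}$. Then $e_ju=q^2ue_j$ and
\[
e_0e_1=p^{-1}q^2e_1e_0,\quad e_1e_2=p^{-1}q^2e_2e_1,\quad
e_0e_2=p^{-2}q^4e_2e_0=p^{-1}q^3e_1^2.
\]
By (\ref{rel}), the elements $T_0=e_0\ot u$, $T_1=e_1\ot z$,
$T_2=e_2\ot x_1$ therefore satisfy
\[
T_0T_1=q^2T_1T_0,\quad T_1T_2=q^2T_2T_1,\quad
T_0T_2=q^2T_2T_0+q^2(q-1)T_1^2.
\]
Write (\ref{deltau}) as $\Delta(u)=u\ot1+B+(1-q^{-1})C$, where
\[
B=T_0+(q-1)T_1,\qquad C=T_1+(1-q^{-2})T_2.
\]
We have $T_j(u\ot1)=q^2(u\ot1)T_j$ and
\[
BC-q^2CB=(q-1)(1-q^2)T_1^2+(1-q^{-2})q^2(q-1)T_1^2=0.
\]
So Theorem \ref{standard}(i), with $\xi=q^2$, applies to each of these sums
and gives
\begin{align*}
\Delta(W)&=W\ot1+B^n+(q-1)^nC^n\\
&=W\ot1+T_0^n+2(q-1)^nT_1^n+(q-1)^n(q^2-1)^nT_2^n.
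\end{align*}
This is the stated formula, because $e_1^n=\theta x_2^nG_1G_2$ and
$e_2^n=\theta^2x_2^{2n}G_1$.

For $Z$, note that $Y\neq0$, since $U/(x_1)=k[x_2]\#k\Gamma$. Choose a linear
form $f$ on $U$ which vanishes in degrees other than $n$ and has
$f(YG_1G_2)=1$. Let $\partial=(f\ot id)\Delta$. As $G_2$ commutes with $Y$,
the formulas already proved give
\[
\partial(W)=2Z,\quad \partial(G_1G_2^2)=0,\quad
\partial(YG_1G_2)=G_1G_2,\quad \partial(Y^2G_1)=2YG_1.
\]
By coassociativity $2\Delta(Z)=\Delta\partial(W)=(\partial\ot id)\Delta(W)$,
which is the remaining formula. \qed

\medskip
Say that a $U$-module has {\em type} $(a,b,c,d)\in k^4$ if it is nonzero,
$G_1$ and $G_2$ act as the identity, and $Y,X,Z,W$ act as the scalars
$a,b,c,d$ respectively.

\begin{lm}\label{types}
If $\chi_1^n=\chi_2^n=\epsilon$, there are $U$-modules of every type.
\end{lm}

{\bf Proof.} Let $i\neq j$ and $s\in k$. On $k[x_i]/(x_i^n-s)$, let $x_i$ act
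by multiplication, let $x_j$ act as $0$, and let $h\in\Gamma$ multiply
$x_i^r$ by $\chi_i(h)^r$. The elements $s_1,s_2,z,u$ act as $0$, because each
of their monomials contains $x_j$. This gives all types $(a,0,0,0)$ and
$(0,b,0,0)$.

By Lemma \ref{powers}, the type of a tensor product is given by
\[
(a,b,c,d)(a',b',c',d')=(a+a',\ b+b',\ c+c'+ab',\ d+d'+2ac'+a^2b').
\]
Hence for all $s,t\in k$ we obtain the type
\[
(t,0,0,0)(0,s,0,0)(-t,0,0,0)=(0,s,st,st^2).
\]
Types with first entry $0$ add under tensor product, and the vectors
$(1,t,t^2)$ span $k^3$. So we obtain every $(0,b,c,d)$, and then
$(0,b,c,d)(a,0,0,0)=(a,b,c,d)$. \qed

\medskip
We now introduce the parameters. Call $\mu_1,\mu_2\in\{0,1\}$ and
$\lambda,\gamma\in k$ {\em admissible} if
\[
\begin{array}{ll}
\mu_i=0 &\mbox{when } G_i=1 \mbox{ or } \chi_i^n\neq\epsilon,\\
\lambda=0 &\mbox{when } G_1G_2=1 \mbox{ or } (\chi_1\chi_2)^n\neq\epsilon,\\
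\gamma=0 &\mbox{when } G_1G_2^2=1 \mbox{ or } (\chi_1\chi_2^2)^n\neq\epsilon.
\end{array}
\]
For an admissible $\mu_2$, put $m=\mu_2(q-1)^n$ and
\begin{align*}
v&=Z+mX=z^n+\mu_2(q^2-1)^nx_1^n,\\
w&=W+2mZ+m^2X=u^n+2\mu_2(q-1)^nz^n+\mu_2^2(q-1)^n(q^2-1)^nx_1^n.
\end{align*}
Since $m=0$ or $\chi_2^n=\epsilon$, conjugation by $\Gamma$ acts on $v$ and
$w$ through $(\chi_1\chi_2)^n$ and $(\chi_1\chi_2^2)^n$. Lemma \ref{powers}
gives
\begin{equation}\label{vw}
\begin{aligned}
\Delta(v)&=v\ot1+G_1G_2\ot Z+(Y+m)G_1\ot X,\\
\Delta(w)&=w\ot1+G_1G_2^2\ot W+2(Y+m)G_1G_2\ot Z+(Y+m)^2G_1\ot X.
\end{aligned}
\end{equation}
The relation $x_2^n=\mu_2(G_2-1)$ says that $Y+m=mG_2$. Modulo this relation,
(\ref{vw}) becomes
\begin{equation}\label{skew}
\Delta(v)=v\ot1+G_1G_2\ot v,\qquad \Delta(w)=w\ot1+G_1G_2^2\ot w.
\end{equation}

\begin{te}\label{exist}
For admissible $\mu_1,\mu_2,\lambda,\gamma$, the ideal $J$ of $U$ generated by
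\begin{equation}\label{gens}
x_i^n-\mu_i(G_i-1)\ \ (i=1,2),\qquad v-\lambda(G_1G_2-1),\qquad
w-\gamma(G_1G_2^2-1)
\end{equation}
is a Hopf ideal. The quotient $A(\Gamma,V,\mu_1,\mu_2,\lambda,\gamma)=U/J$ is
a lifting of ${\cal B}(V)\#k\Gamma$, of dimension $n^4|\Gamma|$.
\end{te}

{\bf Proof.} The first two generators are skew-primitive, and by (\ref{skew})
so are the other two modulo the first two. Thus $J$ is a Hopf ideal. The
terms of highest degree in (\ref{gens}) are $x_1^n,x_2^n,z^n,u^n$, so
$\dim U/J\leq\dim H$ by (\ref{nichols}). By Theorem \ref{standard}(iii), it
remains only to show that $\Gamma\cup\{x_1,x_2\}$ is linearly independent
modulo $J$.

Suppose first that $\chi_1^n=\chi_2^n=\epsilon$. By Lemma \ref{types} there
are nonzero modules $M,M'$, with $G_1,G_2$ acting trivially, on which
\begin{equation}\label{MM}
\begin{array}{llll}
M: & x_i^n=-\mu_i,\quad & v=-\lambda,\quad & w=-\gamma,\\
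M': & x_i^n=\mu_i, & Z=\lambda, & W=\gamma.
\end{array}
\end{equation}
Regard $H$ as a $U$-module by left multiplication. It is killed by
$X,Y,Z,W$, so Lemma \ref{powers} shows that on $H\ot M'$
\[
x_i^n=\mu_iG_i,\qquad Z=\lambda G_1G_2,\qquad W=\gamma G_1G_2^2.
\]
Since $Y+m$ kills $M$, formula (\ref{vw}) and the formula for $\Delta(x_i^n)$
show that on $M\ot H\ot M'$
\[
x_i^n=-\mu_i+\mu_iG_i,\qquad v=-\lambda+\lambda G_1G_2,\qquad
w=-\gamma+\gamma G_1G_2^2.
\]
Thus $J$ kills $M\ot H\ot M'$. Take $\eta=e\ot1\ot e'$ with $e,e'$ nonzero.
The vectors $h\eta=he\ot h\ot he'$, $h\in\Gamma$, are linearly independent
and lie in $M\ot k\Gamma\ot M'$. Modulo this subspace
$x_i\eta\equiv g_ie\ot x_i\ot e'$, and these two vectors are linearly
independent. This proves the claim.

In general we may assume that some parameter is nonzero, since otherwise
$U/J=H$. Then $\chi_2^n=\epsilon$ or $(\chi_1\chi_2^s)^n=\epsilon$ for some
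$s$. Evaluating at $g_1$ or $g_2$ respectively, and using
$(b_{12}b_{21})^n=1$, we get $b_{12}^n=b_{21}^n=1$. So
$\Gamma_0=\ker\chi_1^n\cap\ker\chi_2^n$ contains $g_1$ and $g_2$, and the
first case applies to the algebra $U_0$ and ideal $J_0$ defined with
$\Gamma_0$ in place of $\Gamma$. By admissibility, the elements (\ref{gens})
are eigenvectors for conjugation by $\Gamma$. Hence $U=\bigoplus_hU_0h$ and
$J=\bigoplus_hJ_0h$, where $h$ runs over coset representatives of $\Gamma_0$.
The claim for $J$ thus follows from the claim for $J_0$. \qed

\begin{te}\label{all}
If $n\neq5$, every lifting $A$ of ${\cal B}(V)\#k\Gamma$ is isomorphic to
$A(\Gamma,V,\mu_1,\mu_2,\lambda,\gamma)$ for some admissible parameters.
\end{te}

{\bf Proof.} By Theorem \ref{standard}(ii) there is a surjective Hopf algebra
map $\phi:F\to A$, the identity on $\Gamma$, with $\phi(x_i)=a_i$. For
$g=g_1^rg_2^s$ and $\chi=\chi_1^r\chi_2^s$ we have
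\begin{equation}\label{form}
\chi(g)=q^{2r^2-2rs+s^2}.
\end{equation}
If $n$ divides $r$ and $s$, then $\chi(g)=1\neq b_{ii}$, so Theorem
\ref{standard}(ii) gives
\begin{equation}\label{trivial}
P_g^\chi=k(g-1)\ \mbox{ if }\chi=\epsilon,\qquad
P_g^\chi=0\ \mbox{ otherwise.}
\end{equation}
In particular, after rescaling the $a_i$, we have $a_i^n=\mu_i(G_i-1)$ with
$\mu_i$ admissible.

The elements $\phi(s_1)$ and $\phi(s_2)$ lie in $P_g^\chi$ for
$(r,s)=(2,1)$ and $(1,3)$ respectively. In both cases $\chi(g)=q^5\neq1$.
Suppose that one of them is nonzero. Then $(g,\chi)=(g_i,\chi_i)$ for some
$i$, so $q^5=b_{ii}$. As $n$ is odd, this forces $i=1$ and $n=3$. For $s_1$
we get $g_1g_2=1$, which contradicts (\ref{form}) with $r=s=1$. For $s_2$ we
get $g_2^3=1$, so $a_2^3=0$ and $\phi(s_2)=a_2^3\ad a_1=0$, again a
contradiction. Hence $\phi$ factors through $U$.

By (\ref{skew}) and (\ref{trivial}), $\phi(v)=\lambda(G_1G_2-1)$ and
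$\phi(w)=\gamma(G_1G_2^2-1)$ with $\lambda,\gamma$ admissible. So $\phi$
induces a surjection $U/J\to A$. It is bijective, since both sides have
dimension $\dim H$. \qed

\begin{re}{\rm
Theorems \ref{exist} and \ref{all} are Theorems 2.6 and 2.7 of \cite{bdr}.
In the arXiv version, the statement of Theorem 2.6 prints the coefficient of
$x_1^n$ in $v$ as $\mu_2(q-1)^n$. This is a misprint for $\mu_2(q^2-1)^n$,
which is the value derived earlier in that paper and the one found here.}
\end{re}

\section{Quasi-isomorphism of liftings}

Two Hopf algebras are called quasi-isomorphic when they differ by a cocycle
twist. The group of algebra maps $\psi:K\to k$ of a Hopf algebra $K$ has two
commuting actions on $K$ by algebra automorphisms, namely
$\psi a=(id\ot\psi)\Delta(a)$ and $a\psi=(\psi\ot id)\Delta(a)$. The map
$a\mapsto\psi a\psi^{-1}$ is a Hopf algebra automorphism. We use Masuoka's
theorem \cite[Theorem 2]{mas}, with the nonvanishing hypothesis that he added
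later (see \cite[Theorem 3.4]{bdr}), combined with \cite{sch}.

\begin{te}\label{masuoka}
Let $K$ be a Hopf subalgebra of a Hopf algebra $U$, let $I$ be a Hopf ideal
of $K$, let $\psi:K\to k$ be an algebra map, and put $L=\psi I\psi^{-1}$. If
$U/(\psi I)\neq0$, and $U/(I)$ and $U/(L)$ are finite dimensional, then
$U/(I)$ and $U/(L)$ are quasi-isomorphic.
\end{te}

\begin{te}
For $V$ of type $B_2$ and odd $n\neq5$, every lifting of
$H={\cal B}(V)\#k\Gamma$ is quasi-isomorphic to $H$.
\end{te}

{\bf Proof.} By Theorem \ref{all} we may take the lifting to be $U/J$, with
some parameter nonzero. Let $M,M'$ be the $U_0$-modules (\ref{MM}). By Lemma
\ref{powers}, the elements $G_1,G_2,X,Y,Z,W$ generate a Hopf subalgebra $K$,
and $X,Y,Z,W$ generate a Hopf ideal $I$ of $K$ with $U/(I)=H$. Let $L$ be the
ideal of $K$ generated by (\ref{gens}), so that $(L)=J$.

The algebra $K$ acts on $M$ and $M'$ through algebra maps $\psi$ and $\psi'$.
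By Lemma \ref{powers} and (\ref{vw}), the elements $x_1^n,x_2^n,v,w$ kill
$M\ot M'$, so $\psi'=\psi^{-1}$. The same formulas show that $L\psi$ is
generated by
\begin{equation}\label{galois}
x_i^n-\mu_iG_i\ \ (i=1,2),\qquad Z-\lambda G_1G_2,\qquad W-\gamma G_1G_2^2.
\end{equation}
The map $a\mapsto\psi'a$ sends the first two of these to $x_1^n,x_2^n$, and
the last two to $Z,W$ plus multiples of $Y$. Thus $\psi^{-1}L\psi=I$, that
is, $L=\psi I\psi^{-1}$ and $\psi I=L\psi$. The elements (\ref{galois}) kill
$M'$ and are eigenvectors for conjugation by $\Gamma$. They therefore kill
the nonzero $U$-module $U\ot_{U_0}M'=\bigoplus_hh\ot M'$. So
$U/(\psi I)\neq0$, and Theorem \ref{masuoka} applies. \qed

\end{document}
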